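\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{conj}[subsection]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\k}{\Bbbk}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Test modules and open sets of Koszul algebras}
\author{Claude}
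\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a commutative quadratic algebra with $\dim A_1=n$ and
$\dim A_2=r$. If $r\le n^2/4$, then $A$ is Koszul for all choices of
relations in a countable intersection of Zariski open sets. A single open
set was known to suffice for $r\le n-1$. We prove that one suffices for
$r\le 2n-4$, in every characteristic. This settles the question for $n\le5$.
It also shows that a general set of at most $3n-3$ points in $\PP^n$ has a
Koszul coordinate ring.

Over $\C$, we prove that the Koszul algebras contain a nonempty open set in
the classical topology whenever $r\le (n-2)^2/4$. This bound is
asymptotically optimal, and it also applies to quotients of an exterior
algebra. Both results come from a criterion that reads the Koszul property
off a single module over the quadratic dual.
\end{abstract}

\maketitle

\section{Introduction}

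\subsection{Generic Koszul algebras}
Let $\k$ be an algebraically closed field. A standard graded $\k$-algebra $A$
is \emph{Koszul} if $\Tor_i^A(\k,\k)_j=0$ for $i\ne j$. This is an infinite
list of conditions, and it cannot be truncated. Roos \cite{Ro} found
commutative algebras with Hilbert series $1+6t+8t^2$ for which the first
failure occurs arbitrarily late. Semicontinuity arguments therefore give
Koszulness only on a countable intersection of open sets; see
\cite[Ch.~6]{PP}. Such a set may have empty interior, and it need not contain
any point defined over a countable field.

The basic case is that of algebras which vanish in degree $3$. The quotients
of $\k[x_1,\dots,x_n]$ by $\binom{n+1}{2}-r$ independent quadrics are
parametrized by a Grassmannian. Let $\K^+(n,r)$ be the locus where the
quotient $A$ is Koszul and $A_3=0$. Define $\K^-(n,r)$ in the same way for
quotients of an exterior algebra with $\dim A_1=n$ and $\dim A_2=r$. On these
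loci,
\begin{equation}\label{eq:poincare}
\sum_{i\ge0}\dim\Tor_i^A(\k,\k)\,t^i=\frac1{1-nt+rt^2}.
\end{equation}
The coefficients must be nonnegative, which forces $r\le n^2/4$. Fr\"oberg
and L\"ofwall \cite{FL} showed that, in this range, quadrics with
algebraically independent coefficients do define a Koszul algebra. The
problem we address is whether $\K^+(n,r)$ contains a nonempty \emph{open}
set.

Conca \cite[Theorem~10]{Co} proved that it does when $r\le n-1$. In that
range a general algebra has a linear form $x$ with $x^2=0$ and $xA_1=A_2$,
and hence a quadratic Gr\"obner basis. Avramov, Iyengar and \c{S}ega
\cite{AIS} developed the homological theory of such rings, and D'Al\`i
\cite{DA} classified the non-Koszul algebras with $r=3$. We know of no
earlier openness result, in any topology, for $n\le r\le n^2/4$. Gr\"obner
bases cannot give one. For $r\ge n$ a general space of quadrics contains no
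square, whereas an Artinian ideal with a quadratic Gr\"obner basis must
contain one \cite[\S2]{CDR}.

\subsection{Zariski open sets}
Our first result, Theorem~\ref{thm:zariski}, nearly doubles Conca's range:
\begin{equation}\label{eq:A}
r\le 2n-4\quad\Longrightarrow\quad
\K^+(n,r)\text{ contains a nonempty Zariski open set.}
\end{equation}
For $3\le n\le5$ we have $2n-4=\lfloor n^2/4\rfloor$, so the problem is
settled in at most five variables. The range \eqref{eq:A} also includes the
Hilbert series of the examples of Roos.

\subsection{Points in projective space}
Kempf \cite{Ke} proved that at most $2n$ points of $\PP^n$ in linearly
general position have a Koszul coordinate ring. Conca, Trung and Valla
\cite{CTV} proved that $s$ complex points with algebraically independent
coordinates have a Koszul coordinate ring exactly when $s\le1+n+n^2/4$. In
Corollary~\ref{cor:points} we obtain Koszulness on a Zariski open set of
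configurations whenever
\begin{equation}
s\le 3n-3 .
\end{equation}
This is optimal in $\PP^4_\C$ and $\PP^5_\C$.

\subsection{The classical topology}
Over $\C$ we reach almost all of the admissible range. By
Corollary~\ref{cor:interior},
\begin{equation}\label{eq:B}
r\le \frac{(n-2)^2}{4}\quad\Longrightarrow\quad
\K^{\pm}(n,r)\text{ has nonempty interior in the classical topology.}
\end{equation}
More precisely, Theorem~\ref{thm:stable} gives explicit algebras that stay
Koszul under every sufficiently small perturbation of their relations, with a
formula for the permitted size.

We do not settle the problem in full. The Zariski statement remains open for
$2n-4<r\le n^2/4$. In the classical topology, at most $n-1$ values of $r$
remain for each $n$.

\subsection{Test modules}
Both results rest on Lemma~\ref{lem:test}. Let $U$ be the quadratic dual of
$A$. The lemma says that $A$ is Koszul with $A_3=0$ as soon as the matrix of
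partial derivatives of the relations of $U$ is injective on one nonzero
$U$-module. It is related to the criteria of Anick \cite{An} and Labute
\cite{La} for strongly free relations, and to the transfer of Koszulness
along ring homomorphisms \cite[Ch.~2, \S5]{PP}.

We then construct such modules in a way that survives deformation of the
relations. For \eqref{eq:A} we change rings to the coordinate ring of the
Segre threefold, over which injectivity is decided in degrees at most $4$.
For \eqref{eq:B} we let $U$ act on a Hilbert space, and find the action by a
contraction argument.

\section{Test modules}

In this section we pass to the quadratic dual, where the Koszul property
becomes the injectivity of one map. We then show that this map can be tested
on any nonzero module.

\subsection{Quadratic duals}
Let $V$ be a vector space of dimension $n$, and let $\tau$ be the flip on
tensor products. Write $V^+\subset V\otimes V$ for the space of symmetric
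tensors, and $V^-$ for the span of the tensors $v\otimes v'-v'\otimes v$.
Fix a sign $\e=\pm1$, so that $\tau=\e$ on $V^\e$. To $R\in\Gr(r,V^\e)$ we
attach the dual quadratic algebras
\[
U=U_R=\k\langle V\rangle/(R),\qquad A=A_R=\k\langle V^*\rangle/(R^\perp),
\]
where $\k\langle V\rangle$ is the tensor algebra. Then $A_2=R^*$. The algebra
$A$ is a quotient of $\Sym V^*$ if $\e=+1$, and of $\bigwedge V^*$ if
$\e=-1$. We regard $\K^\e(n,r)$ as a subset of $\Gr(r,V^\e)$.

For a left $U$-module $M$, define
\[
\partial_M\colon R\otimes M\longrightarrow V\otimes M,\qquad
\Big(\sum_i v_i\otimes v_i'\Big)\otimes m\longmapsto \sum_i v_i\otimes v_i'm .
\]

\begin{lem}\label{lem:koszul}
If $\partial_U$ is injective, then $R\in\K^\e(n,r)$.
\end{lem}

\begin{proof}
The sequence of right $U$-modules
\[
R\otimes U\xrightarrow{\ \partial_U\ }V\otimes U\longrightarrow U
\longrightarrow\k\longrightarrow0
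\]
is exact for every quadratic algebra. If $\partial_U$ is injective, it is a
linear free resolution of length at most $2$. So $U$ is Koszul. By Koszul
duality \cite[Ch.~2]{PP}, $A$ is Koszul and
$\dim A_i=\dim\Ext^i_U(\k,\k)$, which is zero for $i\ge3$.
\end{proof}

\begin{definition}
A \emph{test module} for $R$ is a nonzero left $U_R$-module $M$ for which
$\partial_M$ is injective. It need not be graded or finitely generated.
\end{definition}

\begin{lem}\label{lem:test}
If $R$ has a test module, then $R\in\K^\e(n,r)$.
\end{lem}

\begin{proof}
We use the tensor identity for enveloping algebras. Let $M$ be a test module,
and let $V$ act on $N=U\otimes M$ by
\[
v\cdot(u\otimes m)=vu\otimes m+(-\e)^j\,u\otimes vm,\qquad u\in U_j .
\]
An element $\rho=\sum v_i\otimes v_i'$ of $R$ sends $u\otimes m$ to
\[
\rho u\otimes m+u\otimes\rho m+
(-\e)^j\sum_i\big(v_iu\otimes v_i'm-\e\,v_i'u\otimes v_im\big).
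\]
This vanishes, because $\tau\rho=\e\rho$. Hence $N$ is a $U$-module.

For $u\in U_j$, the element $u\cdot(1\otimes m)$ equals $u\otimes m$ modulo
$U_{<j}\otimes M$. So $N$ is a free $U$-module on $1\otimes M$, and
$\partial_N$ is a direct sum of copies of $\partial_U$. There is at least one
copy, since $M\ne0$.

Now let $z\in R\otimes N$ be nonzero, and let $z_j\in R\otimes U_j\otimes M$
be its nonzero component with $j$ minimal. The component of $\partial_Nz$ in
$V\otimes U_j\otimes M$ is obtained, up to sign, by applying $\partial_M$ to
$z_j$. It is therefore nonzero. Thus $\partial_N$ is injective, and so is
$\partial_U$. Apply Lemma~\ref{lem:koszul}.
\end{proof}

\subsection{Bigraded algebras}\label{sub:bigraded}
The following algebras are the centers of our open sets. Choose a
decomposition $V=S\oplus T$ and an $r$-dimensional subspace
$Q\subset S\otimes T$. Put
\begin{equation}\label{eq:RQ}
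R_Q=\{q+\e\tau q\mid q\in Q\}\subset V^\e .
\end{equation}
Suppose $M\ne0$ is a vector space with an injective map $T\otimes M\to M$,
and let $S$ act by zero. Then $M$ is a $U_{R_Q}$-module, and $\partial_M$ is
the composite
\begin{equation}\label{eq:base}
Q\otimes M\subset S\otimes T\otimes M\longrightarrow S\otimes M .
\end{equation}
So $M$ is a test module. The task is to choose $M$ so that it deforms along
with $R_Q$.

\section{Change of rings to the Segre threefold}

Here $\e=+1$. We show that a general algebra with $r\le2n-4$ carries a
$2\times3$ matrix of linear forms whose minors vanish. The quadratic dual of
the determinantal ring then serves as a test module.

\subsection{The determinantal ring}
Let $W$ be the space of $2\times3$ matrices. We write $w=(u;v)$ for the
matrix with rows $u,v\in\k^3$. Let $B$ be the quotient of $\Sym W^*$ by the
three $2\times2$ minors. This is the coordinate ring of
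$\PP^1\times\PP^2\subset\PP^5$, and it is Cohen--Macaulay of dimension $4$.

Evaluation of the minors is a linear map $\mu\colon W^+\to\k^3$ with
$\mu(w\otimes w)=u\times v$. We put
\[
\langle w,w'\rangle=\mu(w\otimes w'+w'\otimes w)=u\times v'+u'\times v .
\]
The quadratic dual of $B$ is $D=\k\langle W\rangle/(\ker\mu)$.

Let $T\subset W$ be the plane of matrices
\begin{equation}\label{eq:plane}
pw_1+qw_2=\begin{pmatrix}p&q&0\\0&p&q\end{pmatrix},
\end{equation}
and let $F=\k\langle T\rangle$ be the free algebra on $T$. The inclusion
$T\subset W$ makes $D$ an $F$-bimodule.

\begin{lem}\label{lem:free}
The multiplication map $T\otimes D\to D$ is injective. As a right $F$-module,
$D$ is free on homogeneous elements of degree at most $4$.
\end{lem}

\begin{proof}
The minors of \eqref{eq:plane} are $p^2$, $pq$ and $q^2$ up to sign. Hence
\[
B'=B/(T^\perp)=\k[p,q]/(p,q)^2 .
\]
This ring is Artinian, so a basis of $T^\perp$ is a regular sequence of four
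linear forms on $B$. Since $B'$ is Koszul, so is $B$ \cite{BF}. The Koszul
complex on $T^\perp$ is a linear free resolution of $B'$ over $B$, of length
$4$.

We can also compute $\Ext_B(B',\k)$ from the linear resolution of $\k$ over
$B$. This gives the two-term complex $(B_1')^*\otimes D\to (B_0')^*\otimes D$,
which is the multiplication map $T\otimes D\to D$. Its kernel in
$T\otimes D_i$ is $\Ext^i_B(B',\k)_{i+1}=0$. Its cokernel in degree $i$ is
$\Ext^i_B(B',\k)_i$, which has dimension $\binom4i$.

Thus $\Tor_1^F(\k,D)=0$, and $\k\otimes_FD$ vanishes above degree $4$. So $D$
is a free left $F$-module on generators of degree at most $4$. Reversal of
words is an anti-automorphism of $D$ that fixes $T$, and it transfers the
statement to the right module structure.
\end{proof}

\begin{lem}\label{lem:jac}
The map $W\to\Hom(T,\k^3)$ given by $w\mapsto\langle w,-\rangle$ is an
isomorphism.
\end{lem}

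\begin{proof}
Both spaces have dimension $6$. For $w=(u;v)$ we have
\[
\langle w,w_1\rangle=(-u_3,\,-v_3,\,u_1+v_2),\qquad
\langle w,w_2\rangle=(u_2+v_3,\,-u_1,\,-v_1).
\]
If both vectors vanish, then $u=v=0$.
\end{proof}

\subsection{A finite Koszulness test}
Let $R\in\Gr(r,V^+)$, and let $f\colon V\to W$ be linear. For each $i$,
define
\[
\partial_{f,i}\colon R\otimes D_i\longrightarrow V\otimes D_{i+1},\qquad
\Big(\sum_j v_j\otimes v_j'\Big)\otimes d\longmapsto\sum_j v_j\otimes f(v_j')d .
\]
The map $f$ extends to an algebra homomorphism $U_R\to D$ exactly when
\begin{equation}\label{eq:incidence}
\mu\circ(f\otimes f)|_R=0 .
\end{equation}
Equivalently, $f$ is a $2\times3$ matrix with entries in $A_1$ whose minors
vanish in $A$.

The next lemma is where infinitely many conditions become finitely many. It
is in the spirit of the bounds on linearity defect of Herzog and Iyengar
\cite{HI}.

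\begin{lem}\label{lem:finite}
Suppose that \eqref{eq:incidence} holds, and that $\partial_{f,i}$ is
injective for $0\le i\le4$. Then $R\in\K^+(n,r)$.
\end{lem}

\begin{proof}
By \eqref{eq:incidence}, $D$ is a left $U_R$-module, and
$\partial_D=\bigoplus_i\partial_{f,i}$. By Lemma~\ref{lem:free}, $\partial_D$
is a homogeneous map between graded free right $F$-modules.

The free algebra $F$ has global dimension $1$, so the image of $\partial_D$
is projective. Hence $\ker\partial_D$ is a graded direct summand of
$R\otimes D$. As $R\otimes D$ is generated over $F$ by $R\otimes D_{\le4}$,
the kernel is generated by its intersection with $R\otimes D_{\le4}$. That
intersection is zero by hypothesis. So $D$ is a test module, and
Lemma~\ref{lem:test} applies.
\end{proof}

\begin{thm}\label{thm:zariski}
Let $V=S\oplus T$ with $\dim T=2$, and let $Q\subset S\otimes T$ be any
subspace of dimension $r$. Then $\K^+(n,r)$ contains a Zariski open
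neighborhood of $R_Q$. In particular, $\K^+(n,r)$ contains a nonempty Zariski
open set for every $r\le2n-4$.
\end{thm}

\begin{proof}
Write $G=\Gr(r,V^+)$, and let $\mathcal R$ be the tautological subbundle on
$G$. The left side of \eqref{eq:incidence} is a section $\sigma$ of the vector
bundle $\Hom(\mathcal R,\k^3)$ on $G\times\Hom(V,W)$. Let $Y$ be its zero
scheme.

Identify $T$ with the plane \eqref{eq:plane}. Let $f_0\colon V\to W$ be zero
on $S$ and the inclusion on $T$. Then $f_0\otimes f_0$ kills $R_Q$, so the
point $y_0=(R_Q,f_0)$ lies in $Y$.

Identify $R_Q$ with $Q$ by \eqref{eq:RQ}. The derivative of $\sigma$ at $y_0$
in the direction $g\in\Hom(V,W)$ is the restriction to $Q$ of
\[
S\otimes T\longrightarrow\k^3,\qquad s\otimes t\longmapsto\langle g(s),t\rangle .
\]
By Lemma~\ref{lem:jac}, every linear map $S\otimes T\to\k^3$ has this form.
So the derivative of $\sigma$ along $\Hom(V,W)$ is surjective at $y_0$. By
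the Jacobian criterion, the projection $Y\to G$ is smooth at $y_0$.

At $y_0$, the maps $\partial_{f_0,i}$ are injective, by \eqref{eq:base} and
Lemma~\ref{lem:free}. Let $Y^\circ\subset Y$ be the set of points where
$Y\to G$ is smooth and the five maps $\partial_{f,0},\dots,\partial_{f,4}$ are
injective. This set is open, and it contains $y_0$. Smooth morphisms are
open, so the image of $Y^\circ$ is an open neighborhood of $R_Q$ in $G$. By
Lemma~\ref{lem:finite}, it is contained in $\K^+(n,r)$.

The last assertion follows because $\dim S\otimes T=2n-4$.
\end{proof}

\begin{example}
Take $n=r=4$, the first case outside Conca's range. Six general quadrics in
four variables contain no square, so they have no quadratic Gr\"obner basis
in any coordinates. The proof above shows that their span contains the
$2\times 2$ minors of a $2\times3$ matrix of linear forms. It also shows that
the quotient is Koszul, with Poincar\'e series $(1-2t)^{-2}$.
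\end{example}

\subsection{General points}
Theorem~\ref{thm:zariski} locates its open set around explicit algebras. It
therefore applies to any irreducible family that passes through one of them.

\begin{cor}\label{cor:points}
Let $n\ge2$ and $s\le3n-3$. There is a nonempty Zariski open subset of
$(\PP^n)^s$ on which the homogeneous coordinate ring of the $s$ points is
Koszul.
\end{cor}

\begin{proof}
If $s\le n+1$, general points are coordinate points, and their ideal is
generated by variables and quadratic monomials. So assume $s=1+n+r$ with
$1\le r\le2n-4$.

We work in the affine chart $V=\{x_0\ne0\}$. Let $\Omega\subset V^s$ be the
open set of configurations $\Gamma$ that span $V$ affinely and impose
independent conditions on polynomials of degree at most $2$. For
$\Gamma\in\Omega$, consider the polynomials of degree at most $2$ that vanish
on $\Gamma$. Their quadratic parts form a subspace of codimension $r$ in
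$\Sym^2V^*$. Let $R_\Gamma\in\Gr(r,V^+)$ be its annihilator. The map
$\Gamma\mapsto R_\Gamma$ is a morphism on $\Omega$.

Let $e_1,\dots,e_n$ be a basis of $V$. Let $T$ be spanned by $e_1,e_2$, and
$S$ by the other basis vectors. Choose a set $E$ of $r$ pairs $(i,j)$ with
$i\le2<j$, and put
\[
\Gamma_0=\{0\}\cup\{e_1,\dots,e_n\}\cup\{e_i+e_j\mid(i,j)\in E\}.
\]
The functions $1$, $x_i$, and $x_ix_j$ with $(i,j)\in E$ form a basis of the
functions on $\Gamma_0$. All $x_i^2-x_i$ vanish on $\Gamma_0$, as do all
$x_ix_j$ with $i<j$ and $(i,j)\notin E$. Hence $\Gamma_0\in\Omega$ and
$R_{\Gamma_0}=R_Q$, where $Q$ is spanned by the $e_j\otimes e_i$ with
$(i,j)\in E$. By Theorem~\ref{thm:zariski}, $R_\Gamma\in\K^+(n,r)$ for all
$\Gamma$ in an open neighborhood of $\Gamma_0$.

For such $\Gamma$, let $\k[\Gamma]$ be the homogeneous coordinate ring. The
form $x_0$ is a nonzerodivisor on it, and $\k[\Gamma]/(x_0)$ has dimension
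$s$. This ring is a quotient of $A_{R_\Gamma}$, whose dimension is
$1+n+r=s$. So the two rings coincide, and $\k[\Gamma]/(x_0)$ is Koszul. By
\cite{BF}, so is $\k[\Gamma]$.
\end{proof}

\section{Perturbations of bigraded algebras}

From now on $\k=\C$, and $\e$ is either sign. We allow $T$ to have any
dimension, and we take a Hilbert space as test module. The linearized
deformation problem is governed by a product of orthogonal projections, which
we study first.

\subsection{Subspaces without rank one tensors}
Let $V=S\oplus T$, with $\dim S=a\ge1$ and $\dim T=b\ge1$. Fix a Hermitian
metric in which $S$ and $T$ are orthogonal. All tensor products carry the
induced metrics, and all norms of linear maps are operator norms.

Let $P$ be the orthogonal projection of $S\otimes T$ onto $Q$. On
$S\otimes T^{\otimes k}$, let $P_i$ be $P$ acting on $S$ and the $i$-th copy
of $T$. Put
\[
\theta_k=\norm{P_k\cdots P_2P_1}\le1 .
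\]
The following lemma is a version of a fact from quantum information theory:
only separable states have symmetric extensions of all orders \cite{DPS}. We
give an algebraic proof.

\begin{lem}\label{lem:contract}
If $Q$ contains no tensor of rank one, then $\theta_k<1$ for some $k$.
\end{lem}

\begin{proof}
Let $\C[T]=\Sym T^*$, and let $Q^\perp\subset S^*\otimes T^*$ be the
annihilator of $Q$. Consider the graded $\C[T]$-module
\[
N=\big(S^*\otimes\C[T]\big)\big/\,Q^\perp\cdot\C[T].
\]
Its fiber at $t\in T$ is dual to $\{s\in S\mid s\otimes t\in Q\}$, which is
zero for $t\ne0$. So $N$ has finite length. Choose $m\ge1$ with $N_m=0$, and
put $k=bm$.

Suppose that $\theta_k=1$. Then some nonzero vector keeps its norm under
$P_k\cdots P_1$, and so it is fixed by every $P_i$. Thus
$Z=\bigcap_i\im P_i$ is nonzero.

The space $Z$ is stable under the symmetric group $\mathfrak S_k$, which
permutes the copies of $T$. By Schur--Weyl duality, each irreducible
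constituent of $Z$ is indexed by a partition $\lambda$ of $k$ with at most
$b$ parts. In particular $\lambda_1\ge m$. The irreducible representation
indexed by $\lambda$ has a nonzero vector fixed by the Young subgroup
$\mathfrak S_\lambda$, and hence by $\mathfrak S_m$. So $Z$ contains a nonzero
tensor that is symmetric in the first $m$ copies of $T$.

Contract the other copies of $T$ with suitable linear forms. The result is a
nonzero element of $S\otimes T^{\otimes m}$ which is symmetric in the copies
of $T$ and lies in $Q\otimes T^{\otimes(m-1)}$. Such an element is a nonzero
linear form on $N_m$. This contradicts $N_m=0$.
\end{proof}

\subsection{The deformed module}
For a linear map $\beta\colon Q\to V^\e$, put
\[
R_{Q,\beta}=\{q+\e\tau q+\beta(q)\mid q\in Q\}.
\]
If $\norm\beta<1$, the parametrization by $Q$ is injective, as one sees by
projecting to $S\otimes T$. As $\beta$ runs through a neighborhood of $0$,
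the spaces $R_{Q,\beta}$ fill a neighborhood of $R_Q$ in $\Gr(r,V^\e)$.

\begin{thm}\label{thm:stable}
Suppose that $Q\subset S\otimes T$ has dimension $r$ and contains no tensor
of rank one. Choose $k$ with $\theta_k<1$. Then $R_{Q,\beta}\in\K^\e(n,r)$
whenever
\begin{equation}\label{eq:radius}
\norm\beta\le\frac{1-\theta_k}{3k}.
\end{equation}
\end{thm}

\begin{proof}
Let $H$ be an infinite-dimensional Hilbert space, and fix a unitary map
$c\colon T\otimes H\to H$. Thus an orthonormal basis of $T$ acts on $H$ by
the isometries of Cuntz \cite{Cu}. Put
\[
j=1_S\otimes c\colon S\otimes T\otimes H\longrightarrow S\otimes H,
\]
which is also unitary. Let $\mathcal B$ be the Banach space of bounded
operators $S\otimes H\to H$. Each $X\in\mathcal B$ gives an action of $V$ on
$H$,
\[
\nu_X=(X,c)\colon V\otimes H\longrightarrow H .
\]
We look for $X$ such that this action satisfies the relations $R_{Q,\beta}$.

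\smallskip
\emph{Step 1: the equation for $X$.}
The action satisfies the relations if and only if $\nu_X(1_V\otimes\nu_X)$
vanishes on $R_{Q,\beta}\otimes H$. This means that
\begin{equation}\label{eq:relation}
Xj+\e\,c(1_T\otimes X)(\tau\otimes1)
+\nu_X(1_V\otimes\nu_X)(\beta\otimes1)=0\quad\text{on }Q\otimes H .
\end{equation}
Define maps $\Phi,\Psi\colon\mathcal B\to\mathcal B$ by
\begin{align*}
\Phi(X)&=-\e\,c(1_T\otimes X)(\tau P\otimes1)\,j^{-1},\\
\Psi(X)&=-\nu_X(1_V\otimes\nu_X)(\beta P\otimes1)\,j^{-1}.
\end{align*}
Any solution of
\begin{equation}\label{eq:fixed}
X=\Phi(X)+\Psi(X)
\end{equation}
satisfies \eqref{eq:relation}. To see this, compose \eqref{eq:fixed} with $j$
and restrict to $Q\otimes H$.

\smallskip
\emph{Step 2: the linear part.}
The map $\Phi$ is linear, and $\norm\Phi\le1$. Define unitary maps
$c_i\colon T^{\otimes i}\otimes H\to H$ by $c_1=c$ and
$c_i=c(1_T\otimes c_{i-1})$. Let
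$\tau_i\colon S\otimes T^{\otimes i}\to T^{\otimes i}\otimes S$ move the
first factor to the end. For $Y\in\mathcal B$, the definition of $\Phi$ gives
\[
\Phi(Y)(1_S\otimes c_i)
=-\e\,c\,\big(1_T\otimes Y(1_S\otimes c_{i-1})\big)
\big(\tau P\otimes 1_{T^{\otimes(i-1)}\otimes H}\big).
\]
By induction on $i$,
\[
\Phi^i(X)(1_S\otimes c_i)
=(-\e)^i\,c_i\,(1_{T^{\otimes i}}\otimes X)\,(\tau_iP_i\cdots P_1\otimes1_H).
\]
Tensoring with an identity map does not change the norm of an operator
between Hilbert spaces. Hence $\norm{\Phi^k}\le\theta_k$. The series
$\sum_i\Phi^i$ therefore converges, and
\[
\norm{(1-\Phi)^{-1}}\le C:=\frac{k}{1-\theta_k}.
\]
Note that $C\ge1$, and that \eqref{eq:radius} reads $\norm\beta\le1/(3C)$.

\smallskip
\emph{Step 3: the contraction.}
Let $\norm X\le1$ and $\norm{X'}\le1$. Since $\nu_X\nu_X^*=XX^*+1$, we have
$\norm{\nu_X}\le\sqrt2$. Also $\norm{\nu_X-\nu_{X'}}=\norm{X-X'}$. Therefore
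\[
\norm{\Psi(X)}\le2\norm\beta,\qquad
\norm{\Psi(X)-\Psi(X')}\le2\sqrt2\,\norm\beta\,\norm{X-X'} .
\]
So $(1-\Phi)^{-1}\Psi$ maps the closed unit ball of $\mathcal B$ to itself,
with Lipschitz constant at most $2\sqrt2/3<1$. Its fixed point $X$ solves
\eqref{eq:fixed}. Thus $\nu_X$ makes $H$ a module over $U_{R_{Q,\beta}}$.

\smallskip
\emph{Step 4: injectivity.}
Identify $R_{Q,\beta}$ with $Q$, and let $\xi\in Q\otimes H$. The tensors
$\tau q$ have their first factor in $T$. So the component of $\partial_H\xi$
in $S\otimes H$ is
\[
j\xi+(\mathrm{pr}_S\otimes\nu_X)(\beta\otimes1)\xi .
\]
Its norm is at least $(1-\sqrt2\,\norm\beta)\norm\xi$, and
$\sqrt2\,\norm\beta\le\sqrt2/3<1$. Hence $\partial_H$ is injective, and $H$ is
a test module. The theorem follows from Lemma~\ref{lem:test}.
\end{proof}

\begin{cor}\label{cor:interior}
If $n\ge2$ and $r\le(n-2)^2/4$, then both $\K^+(n,r)$ and $\K^-(n,r)$ have
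nonempty interior in the classical topology.
\end{cor}

\begin{proof}
Put $a=\lfloor n/2\rfloor$ and $b=\lceil n/2\rceil$, so that
$(a-1)(b-1)=\lfloor(n-2)^2/4\rfloor$. Let $S$ and $T$ be the spaces of
polynomials in one variable of degree less than $a$ and less than $b$. The
kernel of the multiplication map on $S\otimes T$ has dimension
\[
ab-(a+b-1)=(a-1)(b-1).
\]
It contains no tensor of rank one, since a product of nonzero polynomials is
nonzero. Apply Theorem~\ref{thm:stable} to any $r$-dimensional subspace $Q$ of
this kernel.
\end{proof}

\subsection{The remaining cases}
The table lists the largest $r$ covered by each result, together with the
necessary bound.
\[
\begin{array}{l|cccccc}
n&4&5&6&8&12&20\\ \hline
\text{Zariski open, \cite{Co}}&3&4&5&7&11&19\\
\text{Zariski open, Theorem~\ref{thm:zariski}}&4&6&8&12&20&36\\
\text{classically open, Corollary~\ref{cor:interior}}&1&2&4&9&25&81\\
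\lfloor n^2/4\rfloor&4&6&9&16&36&100
\end{array}
\]

Neither proof extends as it stands. In the proof of
Theorem~\ref{thm:zariski}, we needed Lemma~\ref{lem:jac}, and we know no
analogue of $B$ for $\dim T\ge3$. In Theorem~\ref{thm:stable}, every subspace
of $S\otimes T$ of dimension greater than $(a-1)(b-1)$ contains a rank one
tensor $s\otimes t$. The vector $s\otimes t^{\otimes k}$ then shows that
$\theta_k=1$ for all $k$. We expect, however, that the conclusion holds
throughout the admissible range. The first undecided case of the following
statement is $(n,r)=(6,9)$.

\begin{conj}
For every $r\le n^2/4$, the locus $\K^+(n,r)$ contains a nonempty Zariski
open set.
\end{conj}

\end{document}
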